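\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\e}{\epsilon}
\newcommand{\tM}{\widetilde{M}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\JK}{JK}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\newtheorem{Theorem}{Theorem}
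\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}

\begin{document}

\title{Commuting symmetric matrices, elliptic genera of type I D-strings,
and the heterotic product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute, for every $k$, the equivariant elliptic genus of the $O(k)$
gauge theory of $k$ type I D-strings. Its generating function is the
infinite product attached to the $\mathrm{Spin}(32)/\Z_2$ heterotic string,
as predicted by heterotic/type I duality. A degeneration gives the conjectured
closed formula for the partition function of D-instantons on an O7-plane.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Residues and symmetric powers}

\subsubsection{}
Write $[t]=t^{1/2}-t^{-1/2}$ and $\{t\}=t^{1/2}+t^{-1/2}$. When
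$t_1^{1/2}\cdots t_4^{1/2}=1$, the function $z(t)=-1/\prod_a[t_a]$ satisfies
\begin{equation}\label{baby}
\frac{1}{2\prod_a[t_a]}\left(\sum_{a=1}^4\frac{1}{[t_a^2]\prod_{b\ne a}[t_b/t_a]}
+\frac{\{t_1t_2\}\{t_1t_3\}\{t_1t_4\}}{\prod_a[t_a^2]}\right)
=\frac{z(t)^2+z(t^2)}{2}\,.
\end{equation}
The right-hand side is the character of a symmetric square. The left-hand
side comes from the action of $O(2)$ on four symmetric $2\times2$ matrices.
The identity component of $O(2)$ contributes a sum of residues, and the
other component contributes the last term.

\subsubsection{}
This paper concerns the version of \eqref{baby} in which $2$ is replaced by
any $k$ and $[t]$ by a theta function. The left-hand side becomes a sum $Z_k$
of multidimensional residues on the moduli space of flat $O(k)$-bundles over an
elliptic curve. For the integrand to be single-valued, one has to add $16$
parameters $m_l$, which are coordinates on a maximal torus of
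$\mathrm{Spin}(32)$. Our main result, Theorem \ref{t1}, is the identity
\begin{equation}\label{intro}
\sum_{k\ge0}q^kZ_k=\exp\sum_{n\ge1}q^n\,T_nZ_1\,,
\end{equation}
where $T_n$ are the Hecke operators.

\subsection{Heterotic/type I duality}

\subsubsection{}
Polchinski and Witten \cite{PW} identified the D-string of type I string theory with
the $\mathrm{Spin}(32)/\Z_2$ heterotic string. A system of $k$ D-strings is described by
a two-dimensional $O(k)$ gauge theory. It was conjectured in 1997 by Banks and Motl,
Lowe, and Rey \cite{BM,Lowe,Rey} that this theory flows to the $k$th symmetric
power of the heterotic string. Its elliptic genus should then be given by the
formula of Dijkgraaf, Moore, Verlinde, and Verlinde \cite{DMVV}.

The number $Z_k$ is the elliptic genus of the gauge theory, written by the
localization rules of \cite{BEHT}, and \eqref{intro} is this prediction. It
says that the index of D-strings with any winding number and momentum is that of
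a free gas of heterotic strings. We prove the statement about elliptic
genera, and make no claim about the flow itself.

\subsubsection{}
The conjecture has been tested from two sides. Starting from the symmetric
power, the authors of \cite{BFKOV,GMNT} recovered the heterotic threshold
corrections and the heterotic spectrum. The passage from the gauge theory to the
symmetric power is supported in \cite{GMNT} by a formal scaling argument.

Starting from the gauge theory, the computations known to us proceed one $k$ at a time.
The rational degeneration of $Z_k$ was evaluated for $k\le5$ by Bill\`o et al.\
\cite{B1} and by Fucito, Morales, and Poghossian \cite{FMP}, and a formula
for all $k$ was conjectured; see \cite{B2} for a recent use of these
integrals. We obtain that formula in Corollary \ref{c1}. Plethystic formulas for
trigonometric degenerations were inferred from low orders in \cite{HKKP}.

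Much more is known for unitary groups. We mention the elliptic genera of
Hilbert schemes \cite{BL} and of maximally supersymmetric Yang--Mills theory
\cite{Kol}, and the proof by Kool and Rennemo \cite{KR} of Nekrasov's K-theoretic formula
\cite{Nek} for four commuting matrices. In our problem there is no
stability condition, and so no analog of the Hilbert scheme or of a sum over partitions.

\subsubsection{}
For large $k$, the relation $t_1t_2t_3t_4=1$ creates poles at which the
Jeffrey--Kirwan residue is not defined. In Section \ref{s_res} we define the
contribution of every pole as the Euler class of the vacuum equations of the
theory. This agrees with the Jeffrey--Kirwan residue wherever the latter is
defined. The equations are those of \cite{MNS,Nek}, their Euler class is a topological
counterpart of the class used in \cite{OT}, and the reduction to a maximal torus
follows Martin \cite{Mar}.

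\subsection{Outline of the proof}

\subsubsection{}
We show by induction on $k$ that the two sides of \eqref{intro} have the same poles,
apart from simple poles at $t_a=1$. There are three steps.
\begin{enumerate}
\item[(1)] We expand the integrand in the nome and integrate it over a
compact group. This gives Euler characteristics on the variety of
commuting symmetric matrices. Their poles are described in Theorem \ref{t2}.
\item[(2)] These integrals are not equal to the residues. However, the residues
can be extracted from them by an operation that commutes with
products and with Adams operations, see Section \ref{s_steady}.
\item[(3)] An expansion in the nome only detects poles on the unit circle.
Modular transformations bring every pole there.
\end{enumerate}
The difference of the two sides then gives a regular section of a negative line
bundle on an abelian variety, so it vanishes.

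\subsubsection{}
Step (1) is a variant of Okounkov's factorization lemma \cite[\S5.3]{Ok1}, proved here
with a partition complex as in \cite{FG}, and it includes a quadratic twist of the
kind studied in \cite[\S6]{KS}. Step (3) follows Liu's proof of the rigidity
theorems \cite{Liu}. The concluding argument, that a difference vanishes because its line
bundle has no sections, is the one that gives uniqueness of elliptic stable
envelopes \cite{AO,Ok2}.

\section{The elliptic genus}

\subsection{The integrand}

\subsubsection{}
Let $E=\C/(\Z+\Z\tau)$. The parameters are $m\in\C^{16}$ and $\e\in\C^4$ with
$\e_1+\dots+\e_4=0$. We put
$$
p=e^{2\pi i\tau},\quad x=e^{2\pi iu},\quad t_a=e^{2\pi i\e_a},\quad y_l=e^{2\pi im_l},
$$
so $t$ lies in the torus $\bT=\{t_1t_2t_3t_4=1\}$. Unless stated otherwise, an index
$a$ on $\e$, $t$ or $B$ runs over $1,\dots,4$ and an index $b$ over $2,3,4$. A sign $\pm$ in an argument
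means the product over both signs.

We label the points $\omega=c\tau/2+(1-\rho)/4$ of $E[2]$ by a \emph{colour}
$c\in\{0,1\}$ and a sign $\rho=\pm1$, and set
\begin{align*}
\theta_{(0,\rho)}(u)&=p^{1/12}x^{1/2}(1-\rho x^{-1})\prod_{n\ge1}(1-\rho p^nx)(1-\rho p^nx^{-1})\,,\\
\theta_{(1,\rho)}(u)&=p^{-1/24}\prod_{n\ge1}(1-\rho p^{n-1/2}x)(1-\rho p^{n-1/2}x^{-1})\,.
\end{align*}
These are Jacobi's $i\vartheta_1,\vartheta_2,\vartheta_4,\vartheta_3$ divided by
Dedekind's function. We write $\theta$ for the odd one, which corresponds to
$\omega=0$.

\subsubsection{}
Define
$$
\zeta_\omega(u)=\frac{\theta_\omega(u)\prod_b\theta_\omega(u+\e_1+\e_b)}{\prod_a\theta_\omega(u+\e_a)},\qquad
h_\omega=-\frac{\prod_l\theta_\omega(m_l)}{\prod_a\theta(\e_a)},\qquad
f(u)=\frac{\prod_l\theta(m_l\pm u)}{\prod_a\theta(\e_a\pm2u)}\,.
$$
For any half-period $\omega'$, the product formulas give
\begin{equation}\label{shift}
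\zeta_\omega(\pm(u+\omega'))=\zeta_{\omega+\omega'}(\pm u)\,,\qquad
f(u+\omega')=\frac{\prod_l\theta_{\omega'}(m_l\pm u)}{\prod_a\theta(\e_a\pm2u)}\,.
\end{equation}
In particular, these functions are elliptic in $u$. For $f$, this is what requires
exactly $16$ parameters $m_l$.

\subsubsection{}
A flat $O(k)$-bundle on $E$ is a sum of line bundles with classes
$\pm u_1,\dots,\pm u_r$ and $\omega\in S$, where $S\subset E[2]$ and $2r+|S|=k$.
On the component indexed by $(S,r)$, the one-loop determinant of the gauge theory is
\begin{multline}\label{I}
I_{S,r}(u)=\frac{\zeta_0'(0)^r}{2^{r+|S|}\,r!}\,
\prod_{i<j}\zeta_0(\pm u_i\pm u_j)\,
\prod_{i}\Big(f(u_i)\prod_{\omega\in S}\zeta_\omega(\pm u_i)\Big)\\
\times\prod_{\omega\in S}h_\omega\prod_{\{\omega,\omega'\}\subset S}\zeta_{\omega+\omega'}(0)\,,
\end{multline}
where the last product is over two-element subsets. The components and their
numerical weights are the standard ones, see \cite{KKLPV}. The sign in $h_\omega$
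contributes an overall factor $(-1)^k$.

\subsection{Residues}\label{s_res}

\subsubsection{}
Let $V=\C^k$ with its standard quadratic form, and let $\sS(V)$ and $\sA(V)$ be the
symmetric and the skew-symmetric matrices. Put
$$
X=\bigoplus_a t_a\,\sS(V)\ni(B_1,\dots,B_4)\,,\qquad F=\bigoplus_b t_1t_b\,\sA(V)\,.
$$
The maps $s:X\to F$ and $s':X\to F^\vee$ given by
$$
s=\big([B_1,B_2],[B_1,B_3],[B_1,B_4]\big),\qquad
s'=\big([B_3,B_4],[B_4,B_2],[B_2,B_3]\big)
$$
are $O(V)\times\bT$-equivariant. By the Jacobi identity, $\langle s',s\rangle=0$.
Hence $\nu=s+\overline{s'}$ satisfies $|\nu|^2=|s|^2+|s'|^2$, and its zero locus is
the variety $C\subset X$ of commuting quadruples. We also need the moment map
$\mu=\sum_a[B_a,B_a^\dagger]$.

\subsubsection{}
Assume $\e$ is generic, that is, $1,\tau,\e_1,\e_2,\e_3$ are linearly independent over
$\mathbb{Q}$. A point $u^\circ\in E^r$ grades $V$ by the group $E$, with degrees
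$\pm u^\circ_i$ and $\omega\in S$. It grades $X$ and $F$ as well, if we give $t_a$ the degree $\e_a$.
Let $X_\circ$ and $F_\circ$ be the parts of degree zero, and let
$K_\circ\subset O(k,\R)$ be the subgroup preserving the grading. Its maximal torus is
$T=U(1)^r$. Choose positive roots $\alpha$ of $K_\circ$ and let $\mathfrak n$ be the sum of their root spaces.

The $T$-weights $w$ of $X_\circ$ and $F_\circ$ are nonzero. Together with the
roots of $K_\circ$, they account for the $u$-dependent theta functions in \eqref{I} that vanish at
$u^\circ$ for all $m$. Therefore, for $I=I_{S,r}$, the function
\begin{equation}\label{reg}
I^{\mathrm{reg}}(v)=I(u^\circ+v)\,
\frac{\prod_{w\in X_\circ}w(v)}{\prod_{w\in F_\circ}w(v)\prod_{\alpha>0}\alpha(v)}
\end{equation}
is holomorphic at $v=0$.

\subsubsection{}
Call $\eta\in\Z^r$ \emph{generic} if no nonempty sum $\pm\eta_{i_1}\pm\dots\pm\eta_{i_j}$ with
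distinct indices is zero. Equivalently, $\eta$ lies on no hyperplane spanned by roots
of $BC_r$.

On $X_\circ$, the map $\nu$ takes values in $F_\circ$. The map $\mu$ splits into the
moment map $\mu_T=\sum|B_w|^2w$ of $T$ and a component $\mu^\perp$ with values in
$\mathfrak n$. For generic $\eta$, the quotient
$$
Y=\mu_T^{-1}(\eta)/T
$$
is a toric orbifold, possibly empty or noncompact, and $(\nu,\mu^\perp)$ is a section
of the bundle on $Y$ associated with $F_\circ\oplus\mathfrak n$.

\begin{Lemma}\label{l_comp}
The zero locus of $(\nu,\mu^\perp)$ in $Y$ is compact.
\end{Lemma}

\begin{proof}
On $X_\circ$, each $B_a$ shifts the grading of $V$ by an element of infinite order, so it is
nilpotent. Commuting nilpotent matrices are strictly upper triangular in some unitary basis.
The pairing of $\mu$ with $\mathrm{diag}(1,\dots,k)$ in this basis is
$\sum_{a,\,i<j}(i-j)|(B_a)_{ij}|^2$. Thus $\mu$ vanishes only at the origin of the closed cone
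$C\cap X_\circ$. Being homogeneous, it is proper on this cone.
\end{proof}

\subsubsection{}\label{s_JK}
By Lemma \ref{l_comp}, the section defines a compactly supported Euler class. A power series
in $v$ defines a characteristic class of the $T$-bundle over $Y$. We set
\begin{equation}\label{Res}
\Res^\eta_{u^\circ}I=\int_Y e(F_\circ\oplus\mathfrak n;\,\nu,\mu^\perp)\cup I^{\mathrm{reg}}\,.
\end{equation}
Only the part of $I(u^\circ+v)$ of degree $-r$ in $v$ contributes. We use the same definition for trigonometric and
rational integrands.

Recall that the Jeffrey--Kirwan residue is defined when the weights in the denominator lie in
an open half-space. It is normalized so that $\JK_\eta(w_1\cdots w_r)^{-1}$ is
$|\det(w_i)|^{-1}$ if $\eta$ is in the cone spanned by the $w_i$, and zero otherwise.
Under the half-space condition, we have the following facts \cite{BV,SV} for $g$ holomorphic at $0$.
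\begin{enumerate}
\item[(JK1)] $Y$ is compact and $\JK_\eta\big(g/\prod w\big)=\int_Yg$.
\item[(JK2)] $\JK_\eta\big(g/\prod w\big)$ is the limit, as the constants $\delta_w$ go to zero, of the
sum of the Jeffrey--Kirwan residues of $g/\prod(w+\delta_w)$ over all its poles. Here $g$ may depend
holomorphically on the $\delta_w$.
\end{enumerate}
By (JK1), the residue \eqref{Res} equals $\JK_\eta I$ whenever the latter is defined.

\subsubsection{}\label{s_poles}
Choose a generic $\eta^{(r)}\in\Z^r$ for each $r$. The \emph{elliptic genus} is
\begin{equation}\label{Z}
Z_k=\sum_{2r+|S|=k}Z_{S,r}\,,\qquad Z_{S,r}=\sum_{u^\circ\in E^r}\Res^{\eta^{(r)}}_{u^\circ}I_{S,r}\,,
\end{equation}
with $Z_{S,0}=I_{S,0}$. A point $u^\circ$ contributes only if the weights of $X_\circ$ span $\R^r$.
Any $r$ independent roots of $BC_r$ generate a lattice containing $2\Z^r$. So there are
finitely many such points, and they have the form
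\begin{equation}\label{u0}
u^\circ_i=\ell_i(\e)+\omega_i\,,\qquad\omega_i\in E[2]\,,
\end{equation}
where the linear forms $\ell_i$ have coefficients in $\frac12\Z$. The orbifold $Y$ and its Euler
class depend on $\ell_i$ and $\omega_i$, but not on the generic values of $\e$ and $\tau$.

\subsection{The product formula}

\subsubsection{}
Let $\Gamma=D_{16}\cup\big(D_{16}+(\frac12,\dots,\frac12)\big)$. By the triple product identity,
\begin{equation}\label{Z1}
Z_1=\frac12\sum_\omega h_\omega=
-\frac{p^{-1}\sum_{\ell\in\Gamma}p^{\ell^2/2}y^\ell}
{\prod_a(1-t_a)\prod_{n\ge1}\big((1-p^n)^{16}\prod_a(1-p^nt_a^{\pm1})\big)}
=\sum_{n\ge-1}\mathsf b_n\,p^n\,.
\end{equation}
This is the index of one heterotic string. Define $H_k$ by
$$
\sum_kq^kH_k=\exp\sum_{n\ge1}q^nT_nZ_1\,,\qquad
T_nZ_1=\frac1n\sum_{jd=n}\ \sum_{e\bmod d}Z_1\Big(j\e,jm,\frac{j\tau+e}{d}\Big)\,.
$$
Let $\Psi_j$ raise $t,y^{1/2},p^{1/2},q$ to the $j$th power, put $\Exp=\exp\sum_j\Psi_j/j$,
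and let $\Log$ be the inverse of $\Exp$. Summing over $e$ gives the product form
\begin{equation}\label{prod}
\sum_kq^kH_k=\Exp\Big(\sum_{d\ge1}\sum_{n\in\Z}\mathsf b_{dn}\,q^dp^n\Big)\,.
\end{equation}

\begin{Theorem}\label{t1}
For every $k$, the functions $Z_{S,r}$ with $2r+|S|=k$ do not depend on the choice of
$\eta^{(r)}$, and $Z_k=H_k$.
\end{Theorem}

\noindent
The proof is completed in Section \ref{s_proof}.

\subsubsection{}
We first record what the two sides visibly have in common.

\begin{Proposition}\label{p_Jac}
Both $Z_k$, for any choice of the $\eta^{(r)}$, and $H_k$ have the following properties.
\begin{enumerate}
\item[(1)] They are meromorphic in $(\e,m,\tau)$. Their poles lie on
$\ell(\e)\in\Z+\Z\tau$ for finitely many nonzero integral linear forms $\ell$.
\item[(2)] If $\lambda,\lambda'\in2\Z^4$ have coordinate sum zero, then $\e\mapsto\e+\lambda\tau+\lambda'$
multiplies them by $\exp\pi ik(\lambda^2\tau+2\lambda\cdot\e)$.
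\item[(3)] They are invariant under $\tau\mapsto\tau+1$, and
$(\e,m,\tau)\mapsto(\e/\tau,m/\tau,-1/\tau)$ multiplies them by $\exp\big(\pi ik(m^2-\e^2)/\tau\big)$.
\item[(4)] They are invariant under even permutations of the $\e_a$.
\end{enumerate}
Moreover, $Z_k$ determines each of its summands $Z_{S,r}$.
\end{Proposition}

\begin{proof}
For $H_k$, this follows from the case $k=1$ and the usual properties of Hecke operators on
Jacobi forms \cite[\S4]{EZ}. Consider $Z_k$. By Section \ref{s_poles}, each residue is a linear
combination, with constant coefficients, of Taylor coefficients of \eqref{reg}. This gives (1).

We have $\sum_b(\e_1+\e_b)^2=\e^2$. So the shift in (2) fixes $\zeta_0'(0)$, $\zeta_\omega(0)$ and
$\zeta_\omega(\pm u)$, and multiplies $I_{S,r}$ by the stated factor. It moves the points
\eqref{u0} by periods. This gives (2).

Under $\tau\mapsto\tau+1$, we have $\theta_{(0,\rho)}\mapsto e^{\pi i/6}\theta_{(0,\rho)}$ and
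$\theta_{(1,\rho)}\mapsto e^{-\pi i/12}\theta_{(1,-\rho)}$. Under $(u,\tau)\mapsto(u/\tau,-1/\tau)$,
the $\theta_\omega$ are permuted and multiplied by $e^{\pi iu^2/\tau}$, with an additional $-i$ for
$\omega=0$. The roots of unity and the terms $u^2$ cancel in each factor of \eqref{I}. The factor $\tau^r$
from $\zeta_0'(0)^r$ cancels against the rescaling of $v$ in \eqref{Res}. The sets $S$ are permuted
and $r$ is unchanged. This gives (3).

Even permutations preserve \eqref{I}. Cyclic permutations of $B_2,B_3,B_4$ permute the components of
$\nu=(\nu_2,\nu_3,\nu_4)$, while $(12)(34)$ sends $\nu$ to $(-\nu_2,-\bar\nu_3,\bar\nu_4)$. A change of
orientation of $F_\circ$ changes the Euler class and the product of weights in \eqref{reg} by the same sign.
This gives (4).

Finally, $Z_{S,r}/\theta(m_1)^k$ is multiplied by signs under $m_1\mapsto-m_1$, $m_1+1$, $m_1+\tau$.
These signs record the parity of $|S\setminus\{0\}|$ and the sum of the elements of $S$. Together
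with the parity of $k$, they determine $S$.
\end{proof}

\section{Integrals over the commuting variety}

\subsection{Euler characteristics}

\subsubsection{}
In this section, $V=V_0\oplus V_1$ has two colours and dimension $\bk=(k_0,k_1)$, with $k=k_0+k_1$.
We write $X$, $F$, $C$ for the products of the corresponding spaces for $V_0$ and $V_1$, and
put $G=O(V_0)\times O(V_1)$. As in \cite{PV}, form the $\Z/2$-graded complex
$$
\cK_\bk=\C[X]\otimes\Lambda^\bullet F^\vee\,,\qquad d=\iota_s+s'\wedge\,,
$$
and let $\cH=\cH_\bk$ be its cohomology. The entries of $s$ and $s'$ are null-homotopic, so $\cH$ is
supported on $C$. Since $d$ is homogeneous in $B$, the module $\cH$ is graded by the degree in $B$. We record
this degree by a variable $\kappa$. All characters are supercharacters. Thus
\begin{equation}\label{N}
\ch\cH=\frac{N(g,t,\kappa)}{\det(1-\kappa(gt)^{-1}\,|\,X)}\,,
\end{equation}
where $N$ is the alternating character of the generators of a finite free resolution.

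\subsubsection{}\label{s_fin}
The ring $\C[X]^G$ is generated by traces of words in the $B_a$ on $V_0$ and $V_1$ \cite{Pro}. These traces vanish on
commuting nilpotent matrices. By the graded Nakayama lemma, it follows that for a finite-dimensional
module $U$, the space $(\cH\otimes U)^G$ is a finitely generated module over
$$
R=\C\big[\tr(B_a^n\,|\,V_c)\big]_{n\le k_c}\,.
$$
Its character therefore has denominators $1-\kappa^nt_a^{-n}$ only. We denote the value of the character at
$\kappa=1$ by $\chi(U)\in\C(\bT)$.

\subsubsection{}
The components of $G$ correspond to subsets $S=S_0\sqcup S_1\subset E[2]$ with $k_c=2r_c+|S_c|$.
A semisimple element $g$ of such a component has $r=r_0+r_1$ pairs of eigenvalues $x_i^{\pm1}$,
and an eigenvalue $\rho$ on $V_c$ for each $(c,\rho)\in S$. Weyl's integration formula for
orthogonal groups reads
\begin{equation}\label{Weyl}
\chi(U)=\sum_S\frac{\langle\tr_Ug\rangle}{2^{r+|S|}\,r_0!\,r_1!}\,,\qquad
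\langle\varphi\rangle=\lim_{\kappa\to1}\int_T\varphi\cdot\ch\cH\cdot\det(1-g^{-1}\,|\,\mathfrak g/\mathfrak t)\,,
\end{equation}
where $|t_a|=1$, $|\kappa|<1$, and $T$ has volume one. The limit exists for every Laurent polynomial
$\varphi(x)$. Indeed, we may symmetrize $\varphi$, and it then extends to a linear combination of characters of $G$ that
vanishes on the other components.

\subsection{Integrals and residues}

\subsubsection{}
By an \emph{exponential polynomial} we mean a finite sum $n\mapsto\sum_\lambda\lambda(t)^na_\lambda(n)$,
where $\lambda$ are characters of $\bT$ and $a_\lambda$ are polynomials with coefficients in
$\C(\bT)[y^{\pm1/2}]$.

\begin{Lemma}\label{l_ext}
If the values of an exponential polynomial for $n\gg0$ lie in some $\C[\bT]$-submodule, then so do its
values for all $n\in\Z$.
\end{Lemma}

\begin{proof}
It satisfies a linear recurrence over $\C[\bT]$ whose extreme coefficients are units.
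\end{proof}

\subsubsection{}
On each component of $G$, consider the trigonometric integrand
$$
\sJ=(2\pi i)^r\,\frac{\det(1-g^{-1}\,|\,\mathfrak g/\mathfrak t)\,\det(1-(gt)^{-1}\,|\,F)}{\det(1-(gt)^{-1}\,|\,X)}\,.
$$

\begin{Proposition}\label{p_res}
Let $\varphi$ be a Laurent polynomial, $\eta$ generic, and $\e$ real and generic. For $n\gg0$,
$$
\langle x^{n\eta}\varphi\rangle=\sum_{u^\circ\in(\R/\Z)^r}\Res^\eta_{u^\circ}x^{n\eta}\varphi\,\sJ\,.
$$
In particular, $\langle x^{2n\eta}\varphi\rangle$ agrees for $n\gg0$ with an exponential polynomial whose value at
$n=0$ is $\sum\Res^\eta_{u^\circ}\varphi\,\sJ$.
\end{Proposition}

\noindent
The second statement follows from the first and \eqref{u0}. We prove the first in three steps.

\subsubsection{Proof of Proposition \ref{p_res}}
Keep $|\kappa|<1$ and substitute \eqref{N} into \eqref{Weyl}. For $n\gg0$, we get a linear combination of
constant terms of
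$$
x^\lambda\Big/\prod_w(1-z_wx^{-w})\,,\qquad0<|z_w|<1\,,
$$
where $w$ runs over the nonzero weights of $X$ and $\lambda$ lies in the chamber of $\eta$. Such a constant
term is the generating function of the lattice points in the polyhedron
$\{n_w\ge0,\ \sum n_ww=\lambda\}$. Brion's theorem \cite{Bri,Bar} states that for a rational polyhedron
without lines, this is the sum of the generating functions of the tangent cones at the vertices.

The vertices correspond to the bases $\sigma$ of weights whose cone contains $\eta$. The cone at $\sigma$
contributes
$$
\frac1{|\det\sigma|}\sum_{x}\frac{x^\lambda}{\prod_{w\notin\sigma}(1-z_wx^{-w})}\,,
$$
summed over the solutions of $x^w=z_w$, $w\in\sigma$. So, for generic $z_w$, the constant term is the sum of all
Jeffrey--Kirwan residues in the coordinates $\log x$. The weights that are singular at a given point satisfy $|x^w|<1$, so they lie
in a half-space. By (JK2), the same conclusion holds for our special values of $z_w$.

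\subsubsection{}
Now let $\kappa=e^{-2\pi i\delta}\to1$. The poles gather at the points $u^\circ$, and those near a given
$u^\circ$ come from the factor $\prod_{w\in X_\circ}(w(v)+\delta)^{-1}$. Let $S^1$ scale $X$, with equivariant
parameter $\delta$.

A free resolution of $\cH$ defines a class in the equivariant topological K-theory of $(X,X\setminus C)$.
Restrict it to $X_\circ$, on which $(g^\circ,t)$ acts trivially, and take its Chern character weighted by the
eigenvalues of $(g^\circ,t)$. This gives a class $\xi$ in the completed $T\times S^1$-equivariant cohomology of
$(X_\circ,X_\circ\setminus C)$. Forgetting supports takes $\xi$ to the Taylor series of $N$.

By Lemma \ref{l_comp}, the class $\xi\cup e(\mathfrak n;\mu^\perp)$ has compact support in $Y$. Write the integrand
near $u^\circ$ as
$$
\frac{N\,\prod_{\alpha>0}\alpha(v)}{\prod_{w\in X_\circ}(w(v)+\delta)}\ \varphi_1(v,\delta)
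$$
with $\varphi_1$ holomorphic, and consider the $S^1$-equivariant integral
\begin{equation}\label{eqint}
\int_Y\xi\cup e(\mathfrak n;\mu^\perp)\cup\varphi_1\ \in\ \C[[\delta]]\,.
\end{equation}
The components of $Y^{S^1}$ are compact toric orbifolds, indexed by the poles near $u^\circ$. By the
localization formula and (JK1), the series \eqref{eqint} is the Laurent expansion of the sum of the residues at
these poles. Hence this sum has a limit as $\delta\to0$, which is computed by forgetting $S^1$.

\subsubsection{}
Once $S^1$ is forgotten, $\cH$ and $\cK$ have the same class in the K-theory of $(X,X\setminus C)$. To see
this, let $P_\bullet\to\cH$ be the resolution. Lift $P_0\to\cH$ equivariantly to the cycles of $\cK$, and take the cone. Its
cohomology is the shifted kernel of $P_0\to\cH$, so we can repeat the construction with $P_1$, and so on.

We arrive at an acyclic complex $\cK\oplus P[1]$ with subcomplex $\cK$. The differential on the quotient is
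$D_1+D_2+\dots$, where $D_j:P_i\to P_{i-j}$ and $D_1$ is the differential of the resolution. An acyclic
$2$-periodic complex of free modules over a polynomial ring is exact on every fiber, so its class is zero.
Now scale the component $P\to\cK$ to zero, and then replace $D_j$ by $\varrho^{\,j-1}D_j$ with $\varrho\to0$. This is a
homotopy through complexes that are exact off $C$, and it shows that $[\cK]-[P]=0$.

The operator $d+d^\dagger$ on $\cK$ is Clifford multiplication by $\nu$. So $[\cK]$ is the pullback by
$\nu$ of the Thom class of $F$, and
$$
\xi\big|_{\delta=0}=e(F_\circ;\nu)\cup\frac{\det(1-(gt)^{-1}\,|\,F)}{\prod_{w\in F_\circ}w(v)}\,.
$$
With this substitution, \eqref{eqint} at $\delta=0$ becomes \eqref{Res}. \qed

\subsection{Factorization}

\subsubsection{}
Put $\sA_0=\sA(V_0)+\sA(V_1)$, $\sS_0=\sS(V_0)+\sS(V_1)$, $\sA_1=\sS_1=V_0\otimes V_1$, and
\begin{equation}\label{sN}
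\sN_c=(\sA_c-t_1\sS_c)-\sum_bt_b\,(\sS_c-t_1\sA_c)\,.
\end{equation}
With subscripts read modulo $2$ and $\Lambda_{-1}=\sum(-1)^j\Lambda^j$, define
\begin{align*}
\Omega_\bk&=\Lambda_{-1}\bigg(\sum_ly_l^{-1}V_0+
\sum_{n\ge1}p^{n/2}\Big(\sN_n+\sN_n^\vee+\sum_l(y_l+y_l^{-1})V_n\Big)\bigg)\,,\\
\sP_\bk&=(-1)^k\,t_1^{\,e(\bk)}\,p^{k_0-k_1}\prod_ly_l^{k_0/2}\,,\qquad
e(\bk)=\binom{k_0}2+\binom{k_1}2\,.
\end{align*}

\begin{Lemma}\label{l_exp}
Let $c\in\{0,1\}^r$, and give the eigenvalues $x_i^{\pm1}$ the colour $c_i$. For real $u$ and $\e$,
$$
I_{S,r}(u+c\tau/2)=\frac{\sP_\bk\,\Omega_\bk(g)\,\sJ}{2^{r+|S|}\,r!}\,.
$$
\end{Lemma}

\begin{proof}
By \eqref{shift}, the left-hand side has one theta function of colour $c'$ for each weight of
$\sN_{c'}+\sum_ly_lV_{c'}$, where $c'=0,1$. For the weights of $\mathfrak t$, it is replaced by
$\theta'(0)=2\pi i\,p^{1/12}\prod(1-p^n)^2$. The binomial factors in the theta functions make up
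$\Omega_\bk\sJ$. The powers $x_i^{\pm1/2}$ cancel, and the square roots of $t$ give $t_1^{\dim\sA_0}$. Since
$\sN_0$ has rank $-4k$ and $\sN_1$ has rank $0$, the exponent of $p$ is
$-\frac{4k}{12}+\frac{16k_0}{12}-\frac{16k_1}{24}=k_0-k_1$.
\end{proof}

\subsubsection{}
Let $\mathcal O$ be the ring obtained from $\C[\bT][y^{\pm1/2}]$ by inverting $1-t_b^n$ for $b=2,3,4$ and
$n\ge1$. Set
$$
\bK_1=\frac1{1-t_1}\,\mathcal O(\!(p^{1/2})\!)\ \subset\ \bK=\C(\bT)[y^{\pm1/2}](\!(p^{1/2})\!)\,.
$$
For a pair $\psi=(\psi_0,\psi_1)$ of complex polynomials in one variable, define
\begin{equation}\label{A}
\cA(\psi)=\sum_\bk\sP_\bk\ \chi\Big(\Omega_\bk\cdot\det\psi_0(g|V_0)\cdot\det\psi_1(g|V_1)\Big)\,.
\end{equation}
Its part $\cA_k$ of degree $k$ is a homogeneous $\bK$-valued polynomial in $\psi$. Adams operations act on such
polynomials by
$$
(\Psi_dP)(\psi)=\Psi_d\big(P(\psi^{[d]})\big)\,,\qquad\psi^{[d]}(x^d)=\prod_{\upsilon^d=1}\psi(\upsilon x)\,,
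$$
where $\Psi_d$ acts $\C$-linearly on $\bK$.

\begin{Theorem}\label{t2}
Every homogeneous component of $\Log\cA$ takes values in $\bK_1$.
\end{Theorem}

\subsection{Proof of Theorem \ref{t2}}

\subsubsection{}
It suffices to consider $\psi_c=q_c\prod_j(1-z_{cj}x)$, where $q_c$ and $z_{cj}$ are variables. The operation $\Psi_d$ raises these
variables to the $d$th power. The monomials in $p$ and $y$ in $\sP_\bk$ can be absorbed into $q_0$ and $q_1$.

The brackets in \eqref{sN} are the classes of the two-term complexes
$$
[B_1,\,\cdot\,]:\sA_c\to t_1\sS_c\,,\qquad[B_1,\,\cdot\,]:\sS_c\to t_1\sA_c
$$
of vector bundles on $X$. We give their terms $\kappa$-weights for which the differentials have degree zero.
At $\kappa=1$, the class inserted in \eqref{A} is then $q^\bk=q_0^{k_0}q_1^{k_1}$ times the class of $\Sym\cE_\bk$. Here $\cE_\bk$ is a
direct sum of these complexes, their duals, and the bundles $V_c$, with parity shifts and weights that do not
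depend on $\bk$. Put
$$
M_\bk=H\big((\cH_\bk\otimes\Sym\cE_\bk)^G\big)\,.
$$
By Section \ref{s_fin}, the coefficient of each power of $p$ in $M_\bk$ is a finitely generated graded $R$-module.

\subsubsection{}
Consider an orthogonal sum $V\oplus V'$ of dimension $\bk+\bk'$. Setting to zero the off-diagonal blocks of
$B$, $F^\vee$ and $\cE$ commutes with all differentials. This gives maps
\begin{equation}\label{co}
M_{\bk+\bk'}\to M_\bk\otimes M_{\bk'}\,.
\end{equation}
They are $R$-linear and coassociative. They are also cocommutative, because permutations of blocks are orthogonal
transformations. Let $Q_\bk\subset R$ be generated by the traces of powers of $B_1$.

\begin{Lemma}\label{l_fac}
The map \eqref{co} becomes an isomorphism after base change to the open set
$\mathsf U\subset\Spec(Q_\bk\otimes Q_{\bk'})$ where $B_1|_V$ and $B_1|_{V'}$ have no common eigenvalue.
\end{Lemma}

\begin{proof}
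Let $G'\subset G$ be the block-diagonal subgroup. Let $X'\subset X$ be the locus where $B_1$ is block-diagonal
with disjoint spectra and the other $B_b$ are arbitrary. A factorization of the characteristic polynomials of
$B_1$ into coprime factors splits the space orthogonally. Hence
$$
X\times_{\Spec Q_{\bk+\bk'}}\mathsf U=G\times_{G'}X'\,.
$$
As $\mathsf U$ is flat over $\Spec Q_{\bk+\bk'}$, we may compute on $X'$ and take $G'$-invariants.

On $X'$, the operator $[B_1,\,\cdot\,]$ is invertible on off-diagonal blocks. So the off-diagonal part of
$\iota_s$ is the Koszul resolution of the locus where all $B_b$ are block-diagonal. Therefore the kernel of
$\cK|_{X'}\to(\cK_\bk\otimes\cK_{\bk'})|_{\mathsf U}$ is acyclic for $\iota_s$. It is then acyclic for $d$. Indeed, the term of
lowest exterior degree in a $d$-cycle is an $\iota_s$-cycle, and subtracting a $d$-boundary removes it.

Finally, the off-diagonal part of $\cE$ is contractible on $X'$. Its symmetric algebra is thus homotopy equivalent to the
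structure sheaf.
\end{proof}

\subsubsection{}
Fix an integer $n\ge0$. Let $\Sigma$ be a coloured set with $k_c$ elements of colour $c$. Identify $Q_\bk$ with the
$\Aut\Sigma$-invariants in $\C[\beta_i]_{i\in\Sigma}$, where $\beta_i$ are the eigenvalues of $B_1$. Let
$\Delta_\Sigma=\prod(\beta_i-\beta_j)$, the product being over ordered pairs $i\ne j$ of equal colour. Define
$$
\tM_\Sigma=\big(\Delta_\Sigma^n\,\C[\beta]\big)\otimes_{Q_\bk}M_\bk\otimes(\C^{0|1})^{\otimes\Sigma}\,.
$$
The group $\Aut\Sigma$ acts on the last factor by the sign character. Antisymmetric polynomials form a free $Q_\bk$-module on one generator of
degree $e(\bk)$, so
\begin{equation}\label{inv}
\ch\tM_\Sigma^{\Aut\Sigma}=(-1)^k(\kappa/t_1)^{(2n+1)e(\bk)}\ch M_\bk\,.
\end{equation}
For a partition $\pi$ of $\Sigma$, let $\tM_\pi$ be the tensor product over its blocks. If $\pi'\le\pi$ is a
refinement, \eqref{co} gives a $\C[\beta]$-linear map $\tM_\pi\to\tM_{\pi'}$. By Lemma \ref{l_fac}, it is an
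isomorphism wherever $\beta_i\ne\beta_j$ for all $i,j$ separated by $\pi'$ but not by $\pi$.

\subsubsection{}
For $\Sigma\neq\varnothing$, let $L_\Sigma$ be the homotopy fiber of $\tM_\Sigma\to R\lim_{\pi<\{\Sigma\}}\tM_\pi$. It is the finite complex
$$
L_\Sigma=\bigoplus_{j\ge0}\ \bigoplus_{\{\Sigma\}=\pi_0>\dots>\pi_j}\tM_{\pi_j}[-j]\,.
$$
By Joyal's formula \cite{Joy}, the plethystic inverse of the species of nonempty sets is the alternating sum of the
species of strict chains from the coarsest to the finest partition. Applied to $\tM$, it gives
\begin{equation}\label{Joy}
\Log\sum_\bk q^\bk\ch\tM_\Sigma^{\Aut\Sigma}=\sum_{\bk\ne0}q^\bk\ch L_\Sigma^{\Aut\Sigma}\,.
\end{equation}
Localize at a point $\beta$ whose coordinates are not all equal, and let $\sigma<\{\Sigma\}$ be the partition into its
level sets. There $\tM_\pi\cong\tM_{\pi\wedge\sigma}$ for all $\pi$. In other words, the diagram is the derived right Kan extension of its
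restriction to $\{\pi\le\sigma\}$. Its derived limit is therefore $\tM_\sigma\cong\tM_\Sigma$, and $L_\Sigma$ is acyclic.

So the cohomology of $L_\Sigma$ is supported where all $\beta_i$ coincide. At each order in $p$, it is therefore finitely generated
over the subring of $R$ generated by $\sum\beta_i$ and the traces of powers of $B_2,B_3,B_4$. It follows that at $\kappa=1$, all
coefficients of \eqref{Joy} lie in $(1-t_1)^{-1}\mathcal O$.

\subsubsection{}
By \eqref{inv}, these coefficients are exponential polynomials in $n$. Their values at $n=-1$ are the
coefficients of $\Log\cA$. Lemma \ref{l_ext} finishes the proof. \qed

\section{The product formula and D-instantons}

\subsection{Extracting the residues}\label{s_steady}

\subsubsection{}\label{s_sep}
Let $\Phi$ be the space of pairs $\phi=(\phi_0,\phi_1)$ of Laurent polynomials invariant under $x\mapsto x^{-1}$.
To $\psi$ we attach
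$$
\phi_c(x)=\psi_c(x)\psi_c(x^{-1})\,,\qquad\psi^S=\prod_{(c,\rho)\in S}\psi_c(\rho)\,.
$$
Every $\phi\in\Phi$ arises in this way. Replacing $\psi_c$ by $\pm\psi_c$ or $\pm x\psi_c$ preserves $\phi$ and changes the signs of the four
numbers $\psi_c(\rho)$ at will. Hence, in an expression $\sum_S\psi^SP_S(\phi)$, the polynomials
$P_S$ are unique, and they take values in $\bK_1$ if the sum does.

By \eqref{Weyl}, we have $\cA_k=\sum_{2r+|S|=k}\psi^S\cA_{S,r}(\phi)$, where
\begin{equation}\label{ASr}
\cA_{S,r}(\phi)=\frac1{2^{r+|S|}\,r!}\sum_{c\in\{0,1\}^r}\sP_\bk\,
\Big\langle\Omega_\bk\prod_{i=1}^r\phi_{c_i}(x_i)\Big\rangle\,.
\end{equation}

\subsubsection{}
Let $P:\Phi\to\bK$ be a homogeneous polynomial of degree $r$, with order in $p$ bounded below, and let $\widetilde P$ be the
associated symmetric multilinear form. Let $\gamma_h\in\Phi$ have both components equal to $(x^h+x^{-h})/2$.

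Given a generic $\eta\in\Z^r$, suppose there is an integer $M\ge1$ such that the coefficient of each power of $p$ in
$$
\widetilde P(\gamma_{nM\eta_1},\dots,\gamma_{nM\eta_r})
$$
agrees for $n\gg0$ with an exponential polynomial. Setting $n=0$ gives an element of $\bK$, which we call
the \emph{$\eta$-value} of $P$. It does not depend on $M$. By Lemma \ref{l_ext}, it lies in $\bK_1$ if $P$ takes values in $\bK_1$.

\begin{Lemma}\label{l_val}
The $\eta$-value of $\cA_{S,r}$ exists. It is the $p$-expansion of $Z_{S,r}$ for $\eta^{(r)}=\eta$ and real generic $\e$.
\end{Lemma}

\begin{proof}
The measure in \eqref{Weyl} is invariant under $x_i\mapsto x_i^{-1}$. So the multilinear form is \eqref{ASr} with
$\prod\phi_{c_i}(x_i)$ replaced by $x^{nM\eta}$. For real $\e$, each point \eqref{u0} is a real point shifted by
$c\tau/2$ for a unique $c$. The space $V_0\otimes V_1$ does not contribute to $X_\circ$, $F_\circ$ or $\mathfrak n$, so the elliptic and the
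trigonometric residues use the same Euler class. Now apply Lemma \ref{l_exp} and Proposition \ref{p_res}.
\end{proof}

\subsubsection{}
Call $P$ \emph{steady} if its $\eta$-value exists for all generic $\eta$ and does not depend on $\eta$. Let $\mathcal R$ be the
span of the functions $\psi^SP(\phi)$ with $P$ steady. Let $\mathrm{val}:\mathcal R\to\bK$ send $\psi^SP$ to the value of $P$.

\begin{Proposition}\label{p_ring}
The space $\mathcal R$ is closed under products and Adams operations, and the map $\mathrm{val}$ commutes with both.
\end{Proposition}

\begin{proof}
The multilinear form of $PP'$ is the average of $\widetilde P\widetilde P'$ over all ways of dividing the arguments.
Subvectors of a generic vector are generic. So $PP'$ is steady and its value is the product of the values.

The multilinear form of $P(\phi^{[d]})$ is an average over all ways of dividing the $rd$ arguments into $r$ groups. One applies the multilinear form of
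$\phi\mapsto\phi^{[d]}$ to each group, and then $\widetilde P$ to the results. If $d$ divides
$h_1,\dots,h_d$, the group $\gamma_{h_1},\dots,\gamma_{h_d}$ is sent to
$$
\gamma_{h_1/d}\cdots\gamma_{h_d/d}=2^{-d}\sum_{\varepsilon\in\{1,-1\}^d}\gamma_{(\varepsilon_1h_1+\dots+\varepsilon_dh_d)/d}\,.
$$
Signed sums of disjoint groups of coordinates of a generic vector again form a generic vector. So $P(\phi^{[d]})$ is steady,
with the same value as $P$.

Finally, if $\upsilon$ is a root of unity, then $\phi\mapsto\phi_c(\upsilon)$ is steady with value $1$. This takes care of the
factors $\psi^S$. Indeed, $\psi_c(\rho)^2=\phi_c(\rho)$, and $\psi_c^{[d]}(\rho)=\prod_{\upsilon^d=\rho}\psi_c(\upsilon)$ is a product of
factors $\phi_c(\upsilon)$, $\psi_c(1)$ and $\psi_c(-1)$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}\label{s_proof}

\subsubsection{}
For $k\le1$ there is nothing to prove. Let $k\ge2$ and assume the theorem for all $j<k$. By Lemma \ref{l_val}, this
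means that $\cA_j\in\mathcal R$ and $\mathrm{val}\,\cA_j=H_j$ for $j<k$.

The part of $\Log\cA$ of degree $k$ is $\cA_k+U_k(\cA)$, where $U_k$ is a universal polynomial in the $\Psi_d\cA_j$ with $j<k$.
By Proposition \ref{p_ring}, we have $U_k(\cA)\in\mathcal R$ and $\mathrm{val}\,U_k(\cA)=U_k(H)$. Take the coefficient of $\psi^S$ in
$\cA_k+U_k(\cA)$, compute its $\eta^{(r)}$-value, and sum over $S$. Theorem \ref{t2} and Section \ref{s_sep} give
$$
Z_k+U_k(H)\in\bK_1\,.
$$
On the other hand, $H_k+U_k(H)=\sum_n\mathsf b_{kn}p^n$ lies in $\bK_1$ by \eqref{Z1} and \eqref{prod}. Thus
$Z_k-H_k\in\bK_1$.

By part (4) of Proposition \ref{p_Jac}, the same holds with any $t_a$ in the role of $t_1$. Therefore all coefficients in the $p$-expansion of
$$
D=(Z_k-H_k)\prod_a\theta(\e_a)
$$
are Laurent polynomials in $t$.

\subsubsection{}
We claim that $D$ is holomorphic. Otherwise it has a pole along a divisor $\ell(\e)=n_1+n_2\tau$. The group
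$SL_2(\Z)$ multiplies $D$ by invertible factors, so we may assume $n_2=0$.

Choose a real point of the hyperplane $\ell(\e)=n_1$ that lies on none of the other hyperplanes allowed by part (1) of Proposition \ref{p_Jac}. For large $j$, the function
$$
(\ell(\e)-n_1)^j\,p^{k-1/3}\,D
$$
is holomorphic in $(\e,m,p^{1/2})$ for $\e$ near this point and $p$ near $0$. All its Taylor coefficients in $p^{1/2}$ are divisible by $(\ell(\e)-n_1)^j$.
So $D$ has no pole along this divisor, which proves the claim.

\subsubsection{}
By part (2) of Proposition \ref{p_Jac}, the continuous function
$$
|D|\,\exp\big(\pi(k-1)\,|\operatorname{Im}\e|^2/\operatorname{Im}\tau\big)
$$
of $\e$ is periodic with respect to a lattice of full rank, and hence bounded. Since $k\ge2$, the entire function $D$ of $\e$ is
bounded and tends to zero as $\operatorname{Im}\e\to\infty$. So $D=0$.

This proves $Z_k=H_k$ for every choice of the $\eta^{(r)}$. By the last statement of Proposition \ref{p_Jac}, each $Z_{S,r}$ is
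independent of that choice, and the induction is complete. \qed

\subsection{D-instantons on an O7-plane}

\subsubsection{}
In \eqref{I} and \eqref{Z}, keep only the term with $S\subset\{0\}$, replace $\theta(u)$ by $u$, and keep four parameters
$m_1,\dots,m_4$. The result $\mathsf z_k$ is the $k$-instanton integral of \cite{B1,FMP}, with residues understood as in \eqref{Res}. Put
$$
\mathsf z=\sum_k(16q)^k\mathsf z_k\,,\qquad M_j=\sum_lm_l^j\,,\qquad G_j=\sum_a\e_a^j\,.
$$

\begin{Corollary}\label{c1}
Let $k=2^sk'$ with $k'$ odd. The coefficient of $q^k$ in $-\e_1\e_2\e_3\e_4\log\mathsf z$ is $\sum_{j|k'}j^{-1}$ times
$$
\begin{cases}
8\,m_1m_2m_3m_4\,,&s=0\,,\\[1mm]
M_2^2-2^{1-s}M_4+\frac1{32}(1-2^{-s})\big(G_2^2+2G_4-16M_2G_2\big)\,,&s\ge1\,.
\end{cases}
$$
\end{Corollary}

\noindent
After $q\mapsto-q$, this is the conjectural formula (B.2) of \cite{FMP}. In particular, it agrees with the terms $k\le5$ computed there.

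\subsubsection{Proof of Corollary \ref{c1}}
Let $\mathbf m\in\C^{16}$ be $(m_1,\dots,m_4)$ repeated four times, and let
$A=(0^8,\tfrac12^8)$, $A'=(0^4,\tfrac12^4,0^4,\tfrac12^4)$, with exponents denoting repetition. In Theorem \ref{t1}, substitute
$$
\e\mapsto\lambda\e\,,\qquad m\mapsto\lambda\mathbf m+A\tau+A'\,,\qquad q\mapsto qp\,e^{2\pi i\lambda A\cdot\mathbf m}\,,
$$
put $u_i=\omega_i+\lambda v_i$, and let $\lambda\to0$. Since $\zeta_\omega\to1$ for $\omega\ne0$, the integrand splits into four factors, one for each
point of $E[2]$. The residues \eqref{Res} split in the same way.

A shift by $\omega'$ turns $\theta_\omega$ into $\theta_{\omega+\omega'}$ times a fourth root of unity, and times
$p^{-1/8}x^{-1/2}$ if $\omega'$ has colour one. Each such factor occurs four times. So the roots of unity drop out and the powers of $p$ are absorbed by $q$.
Since $\prod_{\omega\ne0}\theta_\omega(0)^4=16$, we get
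$$
\sum_kq^kZ_k\to\mathsf z^4\,.
$$
Read inductively in $k$, this also shows that $\mathsf z_k$ does not depend on $\eta$.

\subsubsection{}
It remains to find the coefficient of $\lambda^0p^0$ in the logarithm of \eqref{prod}. A term of $\mathsf b_{dn}$ with lattice vector $\ell$ and
oscillator level $n'$ has $dn=\ell^2/2+n'-1$. Put $\ell'=\ell+dA$. After the substitution, its exponent of $p$ is
$$
n+d+\ell\cdot A=\tfrac1d\big(\ell'^2/2+n'-1\big)\,.
$$
So we need $\ell'^2/2+n'=1$ and $\ell'\cdot A\in\Z$. For odd $d$, this selects the two half-spin representations of $D_8\oplus D_8$ that lie in $\Gamma+A$.
For even $d$, it selects the adjoint representation of $D_8\oplus D_8$ and the eight weights $t_a^{\pm1}$. Under $\Psi_j$, a weight acquires the sign
$e^{2\pi ij\,\ell'\cdot A'}$.

Let $\chi_v,\chi_+,\chi_-,\chi_{\mathrm{ad}}$ be the vector, half-spin and adjoint characters of $\mathrm{Spin}(8)$ at $e^m$, and put
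$$
\mathsf X_{j,d}=\begin{cases}
\chi_+^2+(-1)^j\chi_-^2\,,&d\text{ odd},\\
2\chi_{\mathrm{ad}}+(-1)^j\chi_v^2+\sum_a\cosh\e_a\,,&d\text{ even}.
\end{cases}
$$
The coefficient in the corollary is then the part of degree $4$ in
$$
\sum_{jd=k}\frac{\mathsf X_{j,d}}{2j}\,\prod_a\frac{\e_a/2}{\sinh(\e_a/2)}\,.
$$
Up to degree $4$, the last product is $1-\frac{G_2}{24}+\frac{G_2^2}{1152}+\frac{G_4}{2880}$, and
\begin{gather*}
\chi_v=8+M_2+\tfrac1{12}M_4\,,\qquad\chi_{\mathrm{ad}}=28+6M_2+\tfrac12M_2^2\,,\\
\chi_\pm=8+M_2+\tfrac1{16}M_2^2-\tfrac1{24}M_4\pm\tfrac12m_1m_2m_3m_4\,.
\end{gather*}
For $s=0$, both $j$ and $d$ are odd. For $s\ge1$, the sums of $1/j$ over the pairs $(j,d)$ of parity (odd, even), (even, odd) and (even, even) are
$\sum_{j|k'}j^{-1}$ times $1$, $2^{-s}$ and $1-2^{1-s}$, respectively. Substituting these gives the stated formula. \qed

\appendix

\section{Appendix}

\subsection{Two strings}

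\subsubsection{}
We illustrate the argument for $k=2$, where all poles in $u$ are simple. Formula \eqref{Z} reads
\begin{equation}\label{Z2}
Z_2=\frac14\sum_{\{\omega,\omega'\}}h_\omega h_{\omega'}\,\zeta_{\omega+\omega'}(0)
+\frac1{4\prod_a\theta(\e_a)}\sum_{\omega,\,a}
\frac{\prod_l\theta_\omega(m_l\pm\e_a/2)}{\theta(2\e_a)\prod_{a'\ne a}\theta(\e_{a'}-\e_a)}\,,
\end{equation}
and Theorem \ref{t1} says that
\begin{equation}\label{H2}
2Z_2=Z_1^2+Z_1(2\e,2m,2\tau)+Z_1\big(\e,m,\tfrac\tau2\big)+Z_1\big(\e,m,\tfrac{\tau+1}2\big)\,.
\end{equation}
The coefficient of $p^{-2}$ in this identity is \eqref{baby}.

\subsubsection{}
Here the conclusions of Theorem \ref{t2} and Proposition \ref{p_ring} can be seen directly. The poles of \eqref{Z2} at $\e_a=\e_{a'}$ cancel in pairs. At $\e_1=0$, the leading terms of the
two sums are the cross terms and the squares in $\frac18(\sum h_\omega)^2$. At $\e_1=\frac12$, the duplication formulas
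$$
\theta_{(c,1)}(u)\,\theta_{(c,-1)}(u)=\theta_{(c,1)}(2u;2\tau)\,,\qquad
\theta_{(c,\rho)}(u\pm\tfrac14)=\theta_{(c,-1)}(2u;2\tau)
$$
match the residue of \eqref{Z2} with that of the second term in \eqref{H2}.

The last two terms of \eqref{H2} have poles at $\e_1=\frac\tau2$ and $\e_1=\frac{\tau+1}2$. No single order in $p$ detects these poles. They are the images of the pole
at $\e_1=\frac12$ under $SL_2(\Z)$, and this is how the proof in Section \ref{s_proof} reaches them.

\end{document}
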